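\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{Singular integral characterizations of $H^1$ without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\allowdisplaybreaks

\begin{abstract}
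We determine all finite systems of translation and dilation invariant operators that
characterize the Hardy space $H^1(\R^d)$. They are exactly the systems that are bounded from $H^1$ to $L^1$
and satisfy the rank condition of Janson and Uchiyama. This was known for smooth
symbols, and we assume no regularity at all. We also show, with continuous kernels in the plane,
that the rank condition alone does not even give the lower bound for the system.
\end{abstract}

\maketitle

\section{Introduction}

An integrable function belongs to the Hardy space $H^1 = H^1(\R^d)$ exactly when its Riesz transforms
$R_1f, \dots, R_df$ are integrable. Dually, every $\BMO$ function has the Fefferman--Stein decomposition
$g_0 + \sum_j R_jg_j$ with bounded $g_j$, see \cite{FS}. A problem going back to Fefferman \cite{Fe} is to decide
which other systems of singular integrals can play the role of the Riesz transforms.

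By a \emph{symbol} we mean a bounded measurable function $m$ on $\R^d\setminus\{0\}$ with $m(t\xi) = m(\xi)$ for $t>0$.
We write $m(D)f := (m\widehat f\,)^\vee$. These are all the bounded operators on $L^2$ that commute with translations and dilations.
Given symbols $m_1,\dots,m_N$, we put $m = (m_1,\dots,m_N)$ and $T_j = m_j(D)$. The identity may or may not be among the $T_j$.

For smooth symbols the problem has been understood for a long time. Gandulfo, Garc\'ia-Cuerva and Taibleson \cite{GGT}
showed that it is not enough for the symbols to have no common zero. Janson \cite{Ja} found the necessary condition
\begin{equation}\label{eq:rank}
	m(\xi) \text{ and } m(-\xi) \text{ are linearly independent in } \C^N \text{ for every } \xi \ne 0,
\end{equation}
and Uchiyama \cite{Uc} proved that it is sufficient, by constructing the corresponding decomposition of $\BMO$.
Christ and Geller \cite{CG} took this construction to homogeneous groups, again with smooth kernels.

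This does not classify the characterizing systems, because an operator that is bounded on $H^1$ need not have a smooth symbol.
It is enough that the symbol has $s>d/2$ derivatives in $L^2(S^{d-1})$ \cite{CT}, or that the kernel satisfies an $L^1$-Dini condition.
The full class is delicate to describe, see \cite{DP, Ste, ST}. Uchiyama's construction relies on pointwise decay of the kernels
that it produces, and its constants depend on derivatives of the symbols. To our knowledge the problem has remained open for general symbols.
Our first main result settles it.

\begin{thm}\label{thm:main}
Let $d \ge 1$, let $m_1,\dots,m_N$ be arbitrary symbols and let $T_j = m_j(D)$. The following are equivalent.
\begin{enumerate}
	\item A function $f \in L^2$ belongs to $H^1$ if and only if $T_1f,\dots,T_Nf \in L^1$.
	\item For all $f\in L^2$ we have, with the value $\infty$ allowed,
	$$
		\|f\|_{H^1} \sim \sum_{j=1}^N \|T_jf\|_{L^1}.
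	$$
	\item Each $T_j$ is bounded from $H^1$ to $L^1$, and \eqref{eq:rank} holds.
\end{enumerate}
\end{thm}

In (3) the boundedness forces $m$ to be continuous after a change on a null set, and \eqref{eq:rank} refers to the continuous version.
The sufficiency follows from Proposition \ref{prop:main}, a theorem of F. and M. Riesz type for vector measures, which needs no constant rank assumption.
By duality we get the Fefferman--Stein decomposition in the same generality.

\begin{cor}\label{cor:FS}
Suppose that the $T_j \colon H^1\to L^1$ are bounded, with adjoints $T_j^*\colon L^\infty\to\BMO$. Then
$\BMO = T_1^*L^\infty+\dots+T_N^*L^\infty$ if and only if \eqref{eq:rank} holds.
\end{cor}

The hard half of Theorem \ref{thm:main} is that $T_jf\in L^1$ implies $f\in H^1$. This implication makes sense whether or not the $T_j$ are bounded on $H^1$,
so one may hope that it follows from \eqref{eq:rank} for all continuous symbols. Our second main result says that it does not.

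\begin{thm}\label{thm:counter}
Let $\eps>0$. There are continuous odd functions $\Omega_1,\Omega_2\colon S^1\to\R$ with $|\Omega_j(\theta) - \theta_j/(2\pi)|<\eps$ such that the operators
$$
	T_jf(x) = \mathrm{p.v.}\int_{\R^2} \frac{\Omega_j(y/|y|)}{|y|^2}f(x-y)\ud y,\qquad j=1,2,
$$
have the following properties. Their symbols are in $C^1(S^1)$, the system $(I,T_1,T_2)$ satisfies \eqref{eq:rank},
and there is $f\in L^1\cap L^2$ with $T_1f,T_2f\in L^1$ and $f\notin H^1$.
\end{thm}

Symbols in $C^{1,\alpha}(S^1)$, $\alpha>0$, give bounded operators on $H^1(\R^2)$ by \cite{CT}, so Theorem \ref{thm:main} applies to them.
In the plane the two theorems thus locate the threshold on the H\"older scale.

The proof of Theorem \ref{thm:main} has two ingredients. The first is that smooth symbols are automatically dense, in the operator norm, among the symbols bounded on $H^1$.
This comes from a tightness argument of Dunford--Pettis type. The second is a direct proof of the lower bound in which
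the smoothness of an approximating symbol only affects a lower order term. The approximation error comes with a constant depending on $d$ and $N$ alone, and it can be absorbed.
For smooth symbols this is also a short proof of Uchiyama's theorem that does not use duality.

Several ideas are borrowed. Separating an increment into its parts along and orthogonal to the current value
goes back to Janson's martingale theorem \cite{Ja} and to \cite{Uc}. Measuring, scale by scale, the loss in Jensen's inequality for an extension of a vector field
is a device of Stolyarov \cite{Sto1,Sto2}. Solving an equation approximately and absorbing the error is familiar from \cite{Uc}
and from Hyt\"onen's approximate weak factorization \cite{Hy}. A Wiener lemma for a different algebra of singular integrals is due to Calder\'on and Zygmund \cite{CZ}.
Lacunary kernels that are unbounded from $H^1$ to $L^1$ appear in Seeger and Tao \cite{ST}; the construction for Theorem \ref{thm:counter} is of this kind,
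with Fej\'er kernels as the building blocks.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The Hardy space}
We use $\widehat f(\xi) = \int f(x)e^{-2\pi i x\cdot\xi}\ud x$ and the norm
$$
	\|f\|_{H^1} := \int_{\R^d} \big(|f| + |\calR f|\big),\qquad \calR f := (R_1f,\dots,R_df).
$$
It is invariant under translations, $L^1$ normalized dilations, orthogonal maps and complex conjugation.
For vector-valued functions we add the $H^1$ norms of the components.

Let $P_t$ be the Poisson kernel. Fix a real radial $\psi$ with $\widehat\psi\in C_c^\infty(\{1/2\le|\xi|\le2\})$ and
$\sum_{k}\widehat\psi(2^k\xi)=1$ for $\xi\neq0$, and let $\psi_k := 2^{-kd}\psi(2^{-k}\cdot)$. Define
$$
	f^+ := \sup_{t>0}|P_t*f|,\qquad Sf := \Big(\sum_{k\in\Z}|\psi_k*f|^2\Big)^{1/2}.
$$
Let $\calS_0$ consist of the functions with $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$, and let $\calB$ consist of the functions $a$
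supported in the unit ball with $\int a=0$ and $\|a\|_{L^2}\le1$. We need the following standard facts, see \cite{FS,St,Gr}.
\begin{enumerate}
	\item[(H1)] For $f\in H^1$ we have $\|f\|_{H^1}\sim\|f^+\|_{L^1}\sim\|Sf\|_{L^1}$. A finite measure $f$ with $f^+\in L^1$ is a function in $H^1$.
	\item[(H2)] The set $\calB$ is bounded in $H^1$. Every $f\in H^1$ equals $\sum_i\lambda_ia_i$, where $\sum_i|\lambda_i|\lesssim\|f\|_{H^1}$ and the $a_i$
	are translates of $L^1$ normalized dilates of elements of $\calB$.
	\item[(H3)] If a symbol $m$ is smooth on $\R^d\setminus\{0\}$, then $m(D)$ is bounded on $H^1$.
	\item[(H4)] The space $\calS_0$ is dense in $H^1$. An integrable function whose Fourier transform has compact support in $\R^d\setminus\{0\}$ is in $H^1$.
\end{enumerate}
On $\T=\R/\Z$ we write $K_n$ for the Fej\'er kernel, $\widehat K_n(k) = (1-|k|/n)_+$. We use Hardy's inequality
\begin{equation}\label{eq:hardy}
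	\sum_{k\ge1}\frac{|c_k|}{k}\le\pi\Big\|\sum_{k\ge1}c_ke^{2\pi ikz}\Big\|_{L^1(\T)}.
\end{equation}
We also use that for $\chi\in L^1(\R^d)$, a unit vector $\theta$ and a continuous function $p$ on $\T$,
\begin{equation}\label{eq:fejer}
	\lim_{\lambda\to\infty}\int_{\R^d}\chi(x)p(\lambda\theta\cdot x)\ud x = \int_{\R^d}\chi\int_\T p.
\end{equation}
This follows from the Riemann--Lebesgue lemma by approximating $p$ with trigonometric polynomials.

\subsection*{The algebra of bounded symbols}
Let $\calA$ be the set of continuous symbols $m$ for which $m(D)$ is bounded on $H^1$, and let $\|m\|_{\calA}$ be the operator norm.

\begin{lem}\label{lem:algebra}
If $m$ is a symbol and $\|m(D)f\|_{L^1}\lesssim\|f\|_{H^1}$ for $f\in\calS_0$, then $m$ agrees almost everywhere with an element of $\calA$.
Moreover, $\|m\|_{L^\infty}\lesssim\|m\|_\calA$, and $\calA$ is a commutative unital Banach algebra that is closed under
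$m\mapsto\overline m$ and $m\mapsto m(-\,\cdot)$.
\end{lem}
\begin{proof}
Take $f\in\calS_0$ with $\widehat f=1$ near $S^{d-1}$. Then $m\widehat f$ is the Fourier transform of an integrable function.
Together with homogeneity this gives a continuous version of $m$, and also the bound for $\|m\|_{L^\infty}$.
Since $R_im(D)=m(D)R_i$, facts (H3) and (H4) show that $m(D)$ extends boundedly to $H^1$.
A Cauchy sequence in $\calA$ converges both uniformly and in the operator norm, so $\calA$ is complete.
The last claims follow from the invariance of $H^1$ under reflection and conjugation.
\end{proof}

\subsection*{Approximation by smooth symbols}
We first show that boundedness on $H^1$ makes the tails of the images of atoms uniformly small, although with no rate.

\begin{lem}\label{lem:tight}
For $m\in\calA$ we have
$$
	\tau(r) := \sup_{a\in\calB}\int_{|x|>r}\big(|m(D)a|+|\calR m(D)a|\big)\ud x\longrightarrow0\qquad\text{as } r\to\infty.
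$$
\end{lem}
\begin{proof}
For scalar $g$ write $\|g(x)\|:=|g(x)|+|\calR g(x)|$. If the claim fails, then, as $\tau$ is decreasing, there is $\delta>0$ with $\tau(r)>\delta$ for all $r$.
We can then choose inductively $a_n\in\calB$ and radii $r_1<r_2<\dots$ such that
$$
	\int_{r_n<|x|<r_{n+1}}\|m(D)a_n(x)\|\ud x>\delta.
$$
Let $\epsilon_n$ be independent random signs and let $g:=\sum_{n\le J}\epsilon_na_n$. By convexity,
$\E\|m(D)g(x)\|\ge\|m(D)a_n(x)\|$ for each $n\le J$. The annuli are disjoint, and $g$ is supported in the unit ball with mean zero. Hence (H2) gives
$$
	J\delta\le\E\|m(D)g\|_{H^1}\lesssim\|m\|_\calA\,\E\|g\|_{L^2}\le\|m\|_\calA\sqrt J.
$$
This is false for large $J$.
\end{proof}

\begin{prop}\label{prop:dense}
The smooth symbols are dense in $\calA$.
\end{prop}
\begin{proof}
For $d=1$ every symbol is smooth, so let $d\ge2$. For $m\in\calA$ and $\rho\in SO(d)$ put $m_\rho:=m\circ\rho^{-1}$.
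The operator $m_\rho(D)$ is $m(D)$ conjugated by a rotation. The class $\calB$ is rotation invariant, and $|\calR g|$ rotates together with $g$.
Therefore $m_\rho$ has the same norm and the same function $\tau$ as $m$.

Let $a\in\calB$ and $r>0$. We use the Cauchy--Schwarz inequality and Plancherel's theorem on the ball $B_r=B(0,r)$, and the definition of $\tau$ outside it, to get
$$
	\|(m_\rho-m)(D)a\|_{H^1}\le2|B_r|^{1/2}\|m_\rho-m\|_{L^\infty}+2\tau(r).
$$
The operator $(m_\rho-m)(D)$ is bounded on $H^1$ and commutes with translations and dilations. So (H2) gives
$$
	\|m_\rho-m\|_\calA\lesssim|B_r|^{1/2}\|m_\rho-m\|_{L^\infty}+\tau(r).
$$
Since $m$ is continuous on the sphere, Lemma \ref{lem:tight} shows that $m_\rho\to m$ in $\calA$ as $\rho$ tends to the identity.
Consequently, if $\kappa$ runs through a smooth approximate identity on $SO(d)$, then $\int\kappa(\rho)m_\rho\ud\rho\to m$ in $\calA$.
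These averages are smooth because $SO(d)$ acts transitively on the sphere.
\end{proof}

\begin{cor}\label{cor:wiener}
If $m\in\calA$ has no zeros, then $1/m\in\calA$.
\end{cor}
\begin{proof}
By Gelfand's theorem it suffices to show that every character $\chi$ of $\calA$ is a point evaluation.
The smooth symbols in $\ker\chi$ have a common zero $\xi\in S^{d-1}$. Otherwise, by compactness, finitely many of them, $s_1,\dots,s_n$, have no common zero, and then
$$
	1=\sum_is_i\cdot\frac{\overline{s_i}}{\sum_l|s_l|^2}\in\ker\chi.
$$
Applying this to $s-\chi(s)$ gives $\chi(s)=s(\xi)$ for all smooth symbols $s$. Both sides are continuous on $\calA$,
so the identity holds on all of $\calA$ by Proposition \ref{prop:dense}.
\end{proof}

\subsection*{The loss in Jensen's inequality}
For a unit vector $\nu\in\C^N$ let
$$
	\pi_\nu v:=v-\re\langle v,\nu\rangle\,\nu
$$
be the real linear orthogonal projection that removes the direction $\nu$. The next lemma holds for every vector field in $H^1$.
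It says that at most points and scales the Poisson extension is close to a real multiple of a single vector.

\begin{lem}\label{lem:jensen}
Let $F\in H^1(\R^d;\C^N)$ and $u_k:=P_{2^k}*F$. There are functions $\delta_k\ge0$, $k\in\Z$, with
\begin{equation}\label{eq:deltasum}
	\Big\|\Big(\sum_k\delta_k^2\Big)^{1/2}\Big\|_{L^1}\lesssim\|F\|_{L^1}^{1/2}\|F\|_{H^1}^{1/2},
\end{equation}
such that for every $x$ and $k$ some unit vector $\nu=\nu(x,k)$ satisfies
\begin{equation}\label{eq:deltapt}
	\int_{\R^d}P_{2^k}(x-y)|\pi_\nu u_k(y)|\ud y\le\delta_k(x).
\end{equation}
\end{lem}
\begin{proof}
Since $u_{k+1}=P_{2^k}*u_k$, we have
$$
	d_k:=P_{2^k}*|u_k|-|u_{k+1}|\ge0,\qquad\int d_k=\|u_k\|_{L^1}-\|u_{k+1}\|_{L^1}.
$$
Summing in $k$ gives $\|\sum_kd_k\|_{L^1}\le\|F\|_{L^1}$.

Fix $x$ and $k$, and choose a unit vector $\nu$ with $u_{k+1}(x)=|u_{k+1}(x)|\nu$. Then
$$
	d_k(x)=\int P_{2^k}(x-y)\big(|u_k(y)|-\re\langle u_k(y),\nu\rangle\big)\ud y.
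$$
For every $v\in\C^N$ we have
$$
	|\pi_\nu v|^2=|v|^2-(\re\langle v,\nu\rangle)^2\le2|v|\big(|v|-\re\langle v,\nu\rangle\big).
$$
By the Cauchy--Schwarz inequality, \eqref{eq:deltapt} therefore holds with
$$
	\delta_k^2:=2d_k\cdot(P_{2^k}*|u_k|)=2d_k(d_k+|u_{k+1}|).
$$
Finally,
$$
	\Big(\sum_k\delta_k^2\Big)^{1/2}\le\sqrt2\sum_kd_k+\Big(2F^+\sum_kd_k\Big)^{1/2}.
$$
Integrating, and using the Cauchy--Schwarz inequality, (H1) and $\|F\|_{L^1}\le\|F\|_{H^1}$, we obtain \eqref{eq:deltasum}.
\end{proof}

\section{An approximate reproducing formula}\label{sec:main}

The sufficiency in Theorem \ref{thm:main} rests on the following proposition.

\begin{prop}\label{prop:main}
Let $A$ be a matrix with $N$ columns and entries in $\calA$ such that
\begin{equation}\label{eq:kernel}
	\ker A(\xi)\cap\ker A(-\xi)=\{0\},\qquad\xi\ne0.
\end{equation}
Let $F$ be a finite $\C^N$-valued measure with $A(\xi)\widehat F(\xi)=0$ for $\xi\ne0$. Then $F$ is a function in $H^1$ and
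$$
	\|F\|_{H^1}\lesssim_A\|F\|_{L^1}.
$$
\end{prop}
\begin{proof}
We first assume that $F\in H^1$. We will reproduce $F$ from $\pi_\nu F$, and then replace the reproducing operator by a smooth one and a small error.

{\bf Step 1: the exact formula.} Fix a unit vector $\nu\in\C^N$ and write
$$
	F=G+h\nu,\qquad G:=\pi_\nu F,\qquad h:=\re\langle F,\nu\rangle.
$$
Both $G$ and the real-valued function $h$ belong to $H^1$. Put
$$
	w_\nu(\xi):=|A(\xi)\nu|^2,\qquad q_\nu(\xi):=w_\nu(\xi)+w_\nu(-\xi).
$$
These lie in $\calA$ by Lemma \ref{lem:algebra}. By \eqref{eq:kernel} the function $q_\nu$ has no zeros, so $1/q_\nu\in\calA$ by Corollary \ref{cor:wiener}.
From $A\widehat F=0$ we get $(A\nu)\widehat h=-A\widehat G$. Multiplying by the row $2q_\nu^{-1}(A\nu)^*$ gives
$$
	\frac{2w_\nu}{q_\nu}\widehat h=\Theta_\nu\widehat G,\qquad\Theta_\nu:=-\frac2{q_\nu}(A\nu)^*A.
$$
Here $\Theta_\nu$ is a row of $N$ elements of $\calA$. If $\sigma$ is a real symbol and $h$ is real, then $\re\sigma(D)h$
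is obtained by applying the even part of $\sigma$ to $h$. The even part of $2w_\nu/q_\nu$ is $1$, and so
\begin{equation}\label{eq:repr}
	F=\pi_\nu F+\nu\re\big(\Theta_\nu(D)\pi_\nu F\big).
\end{equation}

{\bf Step 2: the smooth part and the error.} The definition of $\Theta_\nu$ makes sense for all $\nu\in\C^N\setminus\{0\}=\R^{2N}\setminus\{0\}$.
Both $q_\nu$ and $(A\nu)^*A$ are polynomials in the real coordinates of $\nu$ with coefficients in $\calA$, and inversion is smooth in a Banach algebra.
Thus $\nu\mapsto\Theta_\nu$ is a smooth map into $\calA^N$. Multiply it by a smooth cutoff that equals $1$ on $\{|\nu|=1\}$ and is supported in $\{1/2<|\nu|<3/2\}$,
and expand the product in a Fourier series on $[-2,2]^{2N}$. For $|\nu|=1$ we obtain
$$
	\Theta_\nu=\sum_{n\in\Z^{2N}}e_n(\nu)\Theta^n,\qquad|e_n(\nu)|=1,\qquad\sum_n\sum_{i=1}^N\|\Theta^n_i\|_\calA<\infty.
$$
Let $\eps>0$. By Proposition \ref{prop:dense} we can write $\Theta^n=\Sigma^n+E^n$, where the rows $\Sigma^n$ are smooth, only finitely many of them are non-zero, and
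\begin{equation}\label{eq:small}
	\sum_n\sum_{i=1}^N\|E^n_i\|_\calA\le\eps.
\end{equation}
This splitting does not depend on $\nu$ or $F$. We convolve \eqref{eq:repr} with $\psi_k$. All the resulting functions are continuous and the series converges uniformly.
Hence, for \emph{every} $x$, $k$ and unit vector $\nu$,
\begin{equation}\label{eq:split}
	\begin{split}
	|\psi_k*F(x)|&\le|\psi_k*\pi_\nu F(x)|+\sum_n|\psi_k*\Sigma^n(D)\pi_\nu F(x)|\\
	&\qquad+\sum_n|\psi_k*E^n(D)\pi_\nu F(x)|.
	\end{split}
\end{equation}

{\bf Step 3: absorption.} We use \eqref{eq:split} with $\nu=\nu(x,k)$ from Lemma \ref{lem:jensen}.
Let $\sigma$ be a smooth symbol and define $\phi$ by $\widehat\phi(\xi):=\widehat\psi(\xi)\sigma(\xi)e^{2\pi|\xi|}$.
This is a Schwartz function, so $|\phi|\le C_\sigma P_1$. With $\phi_k:=2^{-kd}\phi(2^{-k}\cdot)$, the homogeneity of $\sigma$ gives
$\psi_k*\sigma(D)\pi_\nu F=\phi_k*\pi_\nu u_k$. By \eqref{eq:deltapt},
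$$
	|\psi_k*\sigma(D)\pi_\nu F(x)|\le C_\sigma\delta_k(x).
$$
We apply this to $\sigma=1$ and to the finitely many non-zero entries of the $\Sigma^n$. The terms on the right of the first line of \eqref{eq:split} then add up to at most $C_{A,\eps}\delta_k(x)$.

For the error we note that
$$
	(\pi_\nu F)_i=F_i-\frac{\nu_i}2\sum_{l=1}^N\big(\overline{\nu_l}F_l+\nu_l\overline{F_l}\big).
$$
Thus, whatever $\nu$ is,
$$
	|\psi_k*E^n(D)\pi_\nu F|\le2\sum_{i,l=1}^N\big(|\psi_k*E_i^n(D)F_l|+|\psi_k*E^n_i(D)\overline{F_l}|\big).
$$
The vector $\nu$ has now disappeared from both bounds. Taking the $\ell^2$ norm in $k$, we arrive at
$$
	SF\le C_{A,\eps}\Big(\sum_k\delta_k^2\Big)^{1/2}+2\sum_n\sum_{i,l=1}^N\big(S(E^n_i(D)F_l)+S(E_i^n(D)\overline{F_l})\big).
$$
We integrate and use (H1), \eqref{eq:deltasum} and \eqref{eq:small} to get
$$
	\|F\|_{H^1}\le C'_{A,\eps}\|F\|_{L^1}^{1/2}\|F\|_{H^1}^{1/2}+C_0\eps\|F\|_{H^1},
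$$
where $C_0$ depends only on $d$ and $N$. We choose $\eps=1/(2C_0)$. Since $\|F\|_{H^1}<\infty$, the estimate follows.

{\bf Step 4: general measures.} Let $F$ be a finite measure as in the statement, with total variation $\|F\|$.
Choose $\varphi$ with $\widehat\varphi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and define
$$
	\widehat{F^{(n)}}(\xi):=\big(\widehat\varphi(\xi/n)-\widehat\varphi(n\xi)\big)\widehat F(\xi).
$$
Then $\|F^{(n)}\|_{L^1}\le2\|\varphi\|_{L^1}\|F\|$, the constraint $A\widehat{F^{(n)}}=0$ holds, and $F^{(n)}\in H^1$ by (H4).
So $\|(F^{(n)})^+\|_{L^1}\lesssim_A\|F\|$ by what we have proved. Dominated convergence on the Fourier side gives $P_t*F^{(n)}(x)\to P_t*F(x)$ for all $x$ and $t$.
Fatou's lemma now yields $\|F^+\|_{L^1}\lesssim_A\|F\|$, and we conclude by (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with $(3)\Rightarrow(2)$. By Lemma \ref{lem:algebra} we have $m_j\in\calA$, and only the lower bound needs a proof.
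Define the matrix $A$ by
$$
	A(\xi)v:=\big(m_i(\xi)v_j-m_j(\xi)v_i\big)_{1\le i,j\le N}.
$$
By \eqref{eq:rank} we have $m(\xi)\ne0$. Hence $\ker A(\xi)=\C m(\xi)$, and \eqref{eq:kernel} is the same as \eqref{eq:rank}.
Let $f\in L^2$ and suppose that $F:=(T_1f,\dots,T_Nf)\in L^1$. Then $A\widehat F=0$ almost everywhere, and by continuity everywhere off the origin.
Proposition \ref{prop:main} gives $\|F\|_{H^1}\lesssim\|F\|_{L^1}$. By Corollary \ref{cor:wiener} the symbols $\overline{m_j}/|m|^2$ lie in $\calA$, and so
$$
	\|f\|_{H^1}=\Big\|\sum_j\big(\overline{m_j}/|m|^2\big)(D)F_j\Big\|_{H^1}\lesssim\|F\|_{H^1}\lesssim\sum_j\|T_jf\|_{L^1}.
$$

The implication $(2)\Rightarrow(1)$ is trivial. If (1) holds, then $H^1\cap L^2$ is complete under each of the norms
$\|f\|_{L^2}+\|f\|_{H^1}$ and $\|f\|_{L^2}+\sum_j\|T_jf\|_{L^1}$. Both dominate the $L^2$ norm, so they are equivalent by the closed graph theorem.
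We apply the equivalence to $t^{-d}f(\cdot/t)$ and let $t\to\infty$. This removes the $L^2$ norms and gives (2).

It remains to prove $(2)\Rightarrow(3)$. The boundedness is contained in (2), so $m_j\in\calA$.
The necessity of \eqref{eq:rank} is Janson's for smooth symbols \cite{Ja}; we give an argument that works in $\calA$.
Fix $\chi$ with $\widehat\chi\in C_c^\infty(\R^d)$ and $\|\chi\|_{L^1}=1$. We claim that for $\sigma\in\calA$ and $\zeta\ne0$,
\begin{equation}\label{eq:wave}
	\lim_{\lambda\to\infty}\big\|\big(\sigma(D)-\sigma(\zeta)\big)\big(\chi\, e^{2\pi i\lambda\zeta\cdot x}\big)\big\|_{L^1}=0.
\end{equation}
Indeed, applying $\sigma(D)$ to a suitable element of $\calS_0$ gives $g\in L^1$ with $\widehat g=\sigma$ near $\zeta$.
For large $\lambda$ we have $\sigma(\xi)=\widehat g(\xi/\lambda)$ on the support of $\widehat\chi(\cdot-\lambda\zeta)$, and therefore
$$
	\sigma(D)\big(\chi\, e^{2\pi i\lambda\zeta\cdot x}\big)=e^{2\pi i\lambda\zeta\cdot x}\int g(y)e^{-2\pi i\zeta\cdot y}\chi(x-y/\lambda)\ud y.
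$$
The integral tends to $\widehat g(\zeta)\chi$ in $L^1$, which proves \eqref{eq:wave}.

Suppose that \eqref{eq:rank} fails at $\theta\in S^{d-1}$. Then $\alpha m(\theta)=\beta m(-\theta)=:v$ for some $(\alpha,\beta)\ne(0,0)$.
Split $K_n-1=K_n^++K_n^-$ into positive and negative frequencies, and let
$$
	f_\lambda(x):=\chi(x)\,(\alpha K_n^++\beta K_n^-)(\lambda\theta\cdot x).
$$
This lies in $\calS_0$ for large $\lambda$. By \eqref{eq:wave} and \eqref{eq:fejer}, for every $\sigma\in\calA$,
$$
	\lim_{\lambda\to\infty}\|\sigma(D)f_\lambda\|_{L^1}=\|\alpha\sigma(\theta)K_n^++\beta\sigma(-\theta)K_n^-\|_{L^1(\T)}.
$$
For $\sigma=m_j$ the limit is $|v_j|\|K_n-1\|_{L^1(\T)}\le2|v_j|$. For $\sigma(\xi)=\frac12(1\pm\theta\cdot\xi/|\xi|)$ the two limits are
$|\alpha|\|K_n^+\|_{L^1(\T)}$ and $|\beta|\|K_n^-\|_{L^1(\T)}$, and $\|K_n^\pm\|_{L^1(\T)}\gtrsim\log n$ by \eqref{eq:hardy}.
So (2) gives $(|\alpha|+|\beta|)\log n\lesssim|v|$ for all large $n$, a contradiction.
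\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FS}]
The map $(g_j)\mapsto\sum_jT_j^*g_j$ is the adjoint of $(T_j)\colon H^1\to(L^1)^N$. It is onto if and only if $(T_j)$ is bounded from below.
By Theorem \ref{thm:main} and the density of $H^1\cap L^2$, the lower bound follows from \eqref{eq:rank}.
Conversely, the proof of $(2)\Rightarrow(3)$ used the lower bound only on $\calS_0$.
\end{proof}

\section{Continuous kernels in the plane}\label{sec:counter}

In this section $d=2$. For a function $e$ on $\R$ we write $e[D]$ for the operator with the even symbol $e(\xi_2/\xi_1)$.
We will find a small $e\in C^1$ and $\eta\in H^1$ such that $e[D]\eta$ lies in $L^1$ but not in $H^1$.
The operators in Theorem \ref{thm:counter} will be $R_j(I+e[D])^{-1}$.

Let $\widehat b\in C_c^\infty(\R\setminus\{0\})$ and $c\in C_c^\infty(\R)$, and define
$$
	U_b[c](x):=\int_\R c(s)b(x_1+sx_2)\ud s.
$$
Fourier inversion for $b$ and the change of variables $\xi=(r,rs)$ give
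\begin{equation}\label{eq:FU}
	\widehat{U_b[c]}(\xi)=c(\xi_2/\xi_1)\frac{\widehat b(\xi_1)}{|\xi_1|}.
\end{equation}
In particular $U_b[c]\in\calS_0$ and $e[D]U_b[c]=U_b[ec]$ for smooth $e$. If $Q$ is the operator with symbol $1_{\{\xi_1>0\}}$, then
$QU_b[c]=U_{b_+}[c]$, where $\widehat{b_+}:=1_{(0,\infty)}\widehat b$.

For a trigonometric polynomial $w$ on $\T$ we set
$$
	p_t(z):=\sum_k\widehat w(k)\widehat b(-k/t)e^{2\pi ikz},\qquad\Lambda(b,w):=\int_\R\|p_t\|_{L^1(\T)}\ud t.
$$

\begin{lem}\label{lem:asympt}
Let $c^\lambda(s):=\lambda^{-1}c(s)w(\lambda s)$. As $\lambda\to\infty$, we have $U_b[c^\lambda]\to0$ uniformly, and for every $v\in L^1(\R^2)$,
$$
	\|v+U_b[c^\lambda]\|_{L^1}\longrightarrow\|v\|_{L^1}+\Lambda(b,w)\|c\|_{L^1}.
$$
\end{lem}
\begin{proof}
Clearly $|U_b[c^\lambda]|\lesssim1/\lambda$. By dominated convergence,
$$
	\int\big(|v+U_b[c^\lambda]|-|U_b[c^\lambda]|\big)\to\|v\|_{L^1},
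$$
so we may assume that $v=0$. Write $x=(-\lambda tz,\lambda t)$, so that $\ud x=\lambda^2|t|\ud z\ud t$.
In the definition of $U_b$ substitute $y=\lambda t(s-z)$. This gives
$$
	\|U_b[c^\lambda]\|_{L^1}=\int_\R\|V_{\lambda,t}\|_{L^1(\R)}\ud t,\qquad
	V_{\lambda,t}(z):=\int_\R c\Big(z+\frac y{\lambda t}\Big)w\Big(\lambda z+\frac yt\Big)b(y)\ud y.
$$
Fix $t\ne0$. Since $p_t(z)=\int w(z+y/t)b(y)\ud y$, we have
$$
	\|V_{\lambda,t}-c\,p_t(\lambda\,\cdot)\|_{L^1}\le\|w\|_{L^\infty}\int\Big\|c\Big(\cdot+\frac y{\lambda t}\Big)-c\Big\|_{L^1}|b(y)|\ud y\longrightarrow0.
$$
By \eqref{eq:fejer}, it follows that $\|V_{\lambda,t}\|_{L^1}\to\|c\|_{L^1}\|p_t\|_{L^1(\T)}$.
The function $b$ is the second derivative of a Schwartz function. Estimating directly for $|t|\le1$, and integrating by parts twice for $|t|>1$,
we get $\|V_{\lambda,t}\|_{L^1}\lesssim\min(1,t^{-2})$ uniformly in $\lambda\ge1$. Dominated convergence in $t$ finishes the proof.
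\end{proof}

\begin{lem}\label{lem:profile}
For every $M>0$ there are $b$ as above and a real trigonometric polynomial $w$ such that $\Lambda(b_+,w)\ge M\Lambda(b,w)>0$.
\end{lem}
\begin{proof}
Let $\widehat\varphi\in C_c^\infty(-2,2)$ be even, real and equal to $1$ on $[-1,1]$. For a large $n$ put
$$
	\beta(r):=\widehat\varphi(r/n)-\widehat\varphi(r),\qquad\widehat b(r):=|r|\beta(r),\qquad
	w(z):=\sum_{k\ne0}\frac{\widehat K_n(k)}{|k|}e^{2\pi ikz}.
$$
Then $\beta$ is supported in $1\le|r|\le2n$ and equals $1$ for $2\le|r|\le n$. For the pair $(b,w)$ we have
$$
	|t|\,p_t(z)=\sum_k\widehat K_n(k)\beta(k/t)e^{2\pi ikz}.
$$
This is the convolution of $K_n$ with the periodization of a function of $L^1$ norm at most $2\|\varphi\|_{L^1}$.
It vanishes unless $1/(2n)\le|t|\le n$, and it is not identically zero. Hence $0<\Lambda(b,w)\lesssim\log n$.

For the pair $(b_+,w)$ and $t<0$, the same sum is restricted to $k\ge1$. If $-\sqrt n\le t\le-1$, its coefficients are at least $1/2$ for $2\sqrt n\le k\le n/2$.
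By \eqref{eq:hardy} its $L^1(\T)$ norm is then $\gtrsim\log n$. Integrating against $\ud t/|t|$ gives $\Lambda(b_+,w)\gtrsim(\log n)^2$.
\end{proof}

We now add up many such oscillations. Their effects on $U_b$ accumulate linearly, while the derivative of the symbol behaves like a bounded martingale.

\begin{prop}\label{prop:block}
Let $I\subset(0,1)$ be an open interval and let $\delta,M>0$. There are a real $e\in C_c^\infty(I)$ with $\|e'\|_{L^\infty}\le\delta$, and
$\eta\in\calS_0$ with $\widehat\eta$ supported in $\{\xi_2/\xi_1\in I\}$, such that
$$
	\|\eta\|_{H^1}+\|e[D]\eta\|_{L^1}\le\delta,\qquad\|\eta\|_{L^2}\le\delta,\qquad\|Qe[D]\eta\|_{L^1}\ge M.
$$
\end{prop}
\begin{proof}
Choose $b$ and $w$ by Lemma \ref{lem:profile} so that $\Lambda_+:=\Lambda(b_+,w)$ and $\Lambda:=\Lambda(b,w)$ satisfy $\Lambda_+\ge16(M/\delta)\Lambda$.
Fix $\kappa\in C_c^\infty(I)$ with $0\le\kappa\le1$ and $\kappa_0:=\int\kappa>0$, and fix $\gamma\in C_c^\infty(I)$ equal to $1$ on $\supp\kappa$.
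Let $J$ be a large integer and $a:=(2\sqrt J\|w'\|_{L^\infty})^{-1}$.

We construct real smooth functions $e_0=0,e_1,\dots,e_J$, supported in $\supp\kappa$, such that for $0\le i\le J$,
\begin{gather}
	\|e_i'\|_{L^\infty}<1,\qquad\int(e_i')^2\le\frac{i\kappa_0}{2J},\label{eq:ind1}\\
	\|U_b[e_i]\|_{L^1}\le2ia\kappa_0\Lambda,\qquad\|U_{b_+}[e_i]\|_{L^1}\ge\tfrac14ia\kappa_0\Lambda_+.\label{eq:ind2}
\end{gather}
Given $e_i$ with $i<J$, let
$$
	c:=\kappa\big(1-(e_i')^2\big),\qquad e_{i+1}(s):=e_i(s)+a\lambda^{-1}c(s)w(\lambda s).
$$
We check that \eqref{eq:ind1} and \eqref{eq:ind2} hold for $i+1$ once $\lambda$ is large. Uniformly in $s$,
$$
	e_{i+1}'(s)=e_i'(s)+a\,c(s)w'(\lambda s)+O(1/\lambda).
$$
As $a\|w'\|_{L^\infty}\le1/2$, the first two terms add up in modulus to at most
$$
	|e_i'|+\tfrac12\big(1-|e_i'|^2\big)=1-\tfrac12(1-|e_i'|)^2\le1-\tfrac12(1-\|e_i'\|_{L^\infty})^2<1.
$$
In $\int(e_{i+1}')^2$ the cross term tends to zero by \eqref{eq:fejer}, because $w'$ has mean zero. Since $c^2\le\kappa$, we get
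$$
	\int(e_{i+1}')^2\le\int(e_i')^2+\frac{\kappa_0}{4J}+o(1).
$$
This gives \eqref{eq:ind1}. From \eqref{eq:ind1} for $e_i$ we also have $\kappa_0/2\le\|c\|_{L^1}\le\kappa_0$.
So \eqref{eq:ind2} follows from Lemma \ref{lem:asympt}, applied to $b$ and to $b_+$.

Let $e:=\delta e_J$ and $\eta_0:=U_b[\gamma]$. By \eqref{eq:FU}, $e[D]\eta_0=\delta U_b[e_J]$ and $Qe[D]\eta_0=\delta U_{b_+}[e_J]$.
With $L:=2\delta Ja\kappa_0\Lambda$, the bounds \eqref{eq:ind2} say that
$$
	\|e[D]\eta_0\|_{L^1}\le L,\qquad\|Qe[D]\eta_0\|_{L^1}\ge2LM/\delta.
$$
The function $\eta_0$ does not depend on $J$, whereas $L\to\infty$ as $J\to\infty$. Choose $J$ so that $\|\eta_0\|_{H^1}\le L$, and put
$$
	\eta:=\frac\delta{2L}\,t^{-2}\eta_0(\cdot/t).
$$
The $L^1$ and $H^1$ bounds hold for every $t>0$, and the $L^2$ bound holds for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $0<\delta<1/2$ and $I_n:=(4^{-n},2\cdot4^{-n})$, $n\ge1$. Choose $\gamma_n\in C_c^\infty(\R)$ equal to $1$ on $I_n$ and to $0$ on all the other intervals.
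The symbol $\sigma_n(\xi):=1_{\{\xi_1>0\}}\gamma_n(\xi_2/\xi_1)$ is smooth, so it lies in $\calA$.
Apply Proposition \ref{prop:block} to $I_n$, with the parameters $2^{-n}\delta$ and $n\|\sigma_n\|_\calA$, and call the resulting functions $e_n$ and $\eta_n$. Put
$$
	e:=\sum_ne_n,\qquad\eta:=\sum_n\eta_n.
$$
Then $e\in C^1(\R)$ is supported in $[0,1]$, with $|e|,|e'|\le\delta$, and $\eta\in H^1\cap L^2$. The intervals are disjoint, so
$$
	e[D]\eta=\sum_ne_n[D]\eta_n\in L^1\cap L^2,\qquad\sigma_n(D)e[D]\eta=Qe_n[D]\eta_n.
$$
The last function has $L^1$ norm at least $n\|\sigma_n\|_\calA$ for every $n$. Hence $e[D]\eta\notin H^1$. Now define
$$
	f:=\eta+e[D]\eta,\qquad m_j(\xi):=\frac{-i\xi_j}{|\xi|}\cdot\frac1{1+e(\xi_2/\xi_1)},\qquad T_j:=m_j(D).
$$
Then $f\in L^1\cap L^2$ and $f\notin H^1$, while $T_jf=R_j\eta\in L^1$. The pair $(m_1,m_2)$ is odd and has no zeros, so $(1,m_1,m_2)$ satisfies \eqref{eq:rank}.

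It remains to identify the kernels. We parametrize $S^1$ by the angle $\vartheta$. The singular integral with an odd continuous angular part $\Omega$ has the odd symbol
$$
	\vartheta\mapsto-i\pi\int_{\vartheta-\pi/2}^{\vartheta+\pi/2}\Omega,
$$
whose derivative is $-2\pi i\,\Omega(\vartheta+\pi/2)$. An odd function on the circle is determined by its derivative, and $m_j$ is odd and $C^1$.
So $T_j$ is the singular integral with the real, odd and continuous angular part
$$
	\Omega_j(\vartheta):=\frac i{2\pi}m_j'(\vartheta-\pi/2).
$$
The symbol $m_j$ is within $O(\delta)$ of $-i\xi_j/|\xi|$ in $C^1(S^1)$. Hence $\Omega_j$ is uniformly within $O(\delta)$ of the Riesz kernel $\theta_j/(2\pi)$,
and we choose $\delta$ small.
\end{proof}

\begin{rem}
The Fefferman--Stein decomposition fails for this system as well. The functions $f_n:=\eta_n+e_n[D]\eta_n\in\calS_0$ satisfy
$\|f_n\|_{L^1}+\sum_j\|T_jf_n\|_{L^1}\lesssim1$ and $\|f_n\|_{H^1}\to\infty$. By the uniform boundedness principle there is $g\in\BMO$ for which the numbers $\int gf_n$ are unbounded.
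No bounded functions $g_0,g_1,g_2$ can then satisfy $\int gf_n=\int g_0f_n+\sum_j\int g_jT_jf_n$ for all $n$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CT} A. P. Calder\'on and A. Torchinsky, \emph{Parabolic maximal functions associated with a distribution, II}, Adv. Math. \textbf{24} (1977), 101--171.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{Algebras of certain singular operators}, Amer. J. Math. \textbf{78} (1956), 310--320.

\bibitem{CG} M. Christ and D. Geller, \emph{Singular integral characterizations of Hardy spaces on homogeneous groups}, Duke Math. J. \textbf{51} (1984), 547--598.

\bibitem{DP} J. E. Daly and K. Phillips, \emph{On the classification of homogeneous multipliers bounded on $H^1(\R^2)$}, Proc. Amer. Math. Soc. \textbf{106} (1989), 685--696.

\bibitem{Fe} C. Fefferman, \emph{Harmonic analysis and $H^p$ spaces}, in Studies in Harmonic Analysis, MAA Stud. Math. 13, 1976, 38--75.

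\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GGT} A. Gandulfo, J. Garc\'ia-Cuerva and M. Taibleson, \emph{Conjugate system characterizations of $H^1$: counter examples for the Euclidean plane and local fields}, Bull. Amer. Math. Soc. \textbf{82} (1976), 83--85.

\bibitem{Gr} L. Grafakos, \emph{Modern Fourier Analysis}, third edition, Springer, 2014.

\bibitem{Hy} T. P. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. \textbf{156} (2021), 351--391.

\bibitem{Ja} S. Janson, \emph{Characterizations of $H^1$ by singular integral transforms on martingales and $\R^n$}, Math. Scand. \textbf{41} (1977), 140--152.

\bibitem{ST} A. Seeger and T. Tao, \emph{Sharp Lorentz space estimates for rough operators}, Math. Ann. \textbf{320} (2001), 381--415.

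\bibitem{Ste} A. Stefanov, \emph{Characterizations of $H^1$ and applications to singular integrals}, Illinois J. Math. \textbf{44} (2000), 574--592.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Sto1} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Sb. Math. \textbf{213} (2022), 844--889.

\bibitem{Sto2} D. Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135 (2026).

\bibitem{Uc} A. Uchiyama, \emph{A constructive proof of the Fefferman--Stein decomposition of $\BMO(\R^n)$}, Acta Math. \textbf{148} (1982), 215--241.

\end{thebibliography}

\end{document}
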